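\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\maj{\succcurlyeq}
\newcommand\pP{\mathcal{P}}
\newcommand\pK{\mathcal{K}}
\DeclareMathOperator\area{\bigtriangleup}
\DeclareMathOperator\GT{GT}

\title{On the Gelfand-Tsetlin pattern of maximal area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10 (17B67)}
\keywords{Gelfand-Tsetlin pattern, area of a pattern, majorization, local Weyl module}

\begin{document}

\begin{abstract}
Raghavan, Ravinder, and Viswanath proved that, among the real Gelfand-Tsetlin patterns with bounding sequence $\lambda$ and weight $\mu$, there is one whose rows majorize those of all the others. This pattern is integral when $\lambda$ and $\mu$ are, and it alone has the largest area, namely $\frac12(\|\lambda\|^2-\|\mu\|^2)$.

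We give a short proof of the whole theorem. The sequences interlacing a given row form a box, and the next row of the extremal pattern is the point of that box nearest to an explicit vector. The assertion about area then follows by completing a square, and those about existence and majorization from one comparison of partial sums.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
\noindent
The subject of this note is the main theorem of Raghavan-Ravinder-Viswanath \cite[Theorem~3.2]{rrv}, which concerns the \emph{area} of a Gelfand-Tsetlin pattern. The notion comes from representation theory. Chari-Loktev~\cite{cl} constructed a homogeneous basis for each local Weyl module of the current algebra $\mathfrak{sl}_n[t]$. In \cite[\S4.6]{rrv} the basis is indexed by integral patterns decorated with partitions, and the area of a pattern is the highest grade of a basis element lying over it. The theorem identifies the unique pattern of largest area with a given bounding sequence and weight. It thereby explains why the top graded piece of every weight space is one dimensional.

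Two proofs appear in~\cite{rrv}. One uses Demazure modules, and gives only the statement about area, for integral bounding sequence and weight. The other is combinatorial and gives everything. It introduces two auxiliary notions, weak interlacing and trapezoidal area, evaluates the latter by an induction, and combines the result with a lemma in six parts. We know of no other proof of the full statement.

The proof in \S\ref{s:main} needs neither auxiliary notion. Given a row $\lambda$ and a number $m$ between its first and last entries, let $\lambda'$ be the interlacing sequence nearest to the vector $v$ with entries $\lambda_i+\lambda_{i+1}-m$. We make two observations (Lemma~\ref{l:main}).
\begin{itemize}
\item If $\lambda$ majorizes a sequence $y$ with $m$ appended, then $\lambda'$ majorizes $y$. Taking $y$ to be a part of the weight shows that the pattern exists. Taking $y$ to be a row of another pattern shows that it majorizes that pattern.
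\item For an interlacing sequence $x$ whose sum is $m$ less than that of $\lambda$, twice the area between $\lambda$ and $x$ equals a constant minus $\|x\|^2+\|x-v\|^2$. The terms $\|x\|^2$ telescope over the rows of a pattern, and $\|x-v\|^2$ is least precisely at $x=\lambda'$.
\end{itemize}

The sequence $\lambda'$ itself is old. Besides~\cite{rrv}, it occurs in Chan-Li~\cite{chanli}, Fickus-Mixon-Poteet-Strawn~\cite{fmps}, and Munemasa-Na~\cite{mn}. What we add is its description as a nearest point, the resulting identity for the area, and the double use of the first observation. The relation to these papers is set out in \S\ref{s:earlier}.

The definitions in \S\ref{s:notation} and the proof in \S\ref{s:main} are self-contained: they use no result from the literature.

\section{Notation}\label{s:notation}
\noindent
Our terminology is that of \cite[\S2]{rrv}. All sequences are real. We write $|x|$ for the sum of the entries of a sequence $x$, $\|x\|$ for its Euclidean norm, and $(x,m)$ for $x$ with the number $m$ appended.

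\subsection{Interlacing and patterns}
For a non-increasing sequence $\lambda$ of length $n\geq2$, put
\[
B(\lambda):=[\lambda_2,\lambda_1]\times[\lambda_3,\lambda_2]\times\cdots\times[\lambda_n,\lambda_{n-1}]\ \subseteq\ \R^{n-1}.
\]
The points of this box are said to \emph{interlace} $\lambda$. They are themselves non-increasing.

A \emph{(Gelfand-Tsetlin) pattern} $\pK$ is a list $\kappa^1,\ldots,\kappa^n$ of non-increasing \emph{rows} $\kappa^j\in\R^j$ with $\kappa^{j-1}\in B(\kappa^j)$ for $2\leq j\leq n$. Its \emph{bounding sequence} is $\kappa^n$. Its \emph{weight} is the $\mu\in\R^n$ determined by $|\kappa^j|=\mu_1+\cdots+\mu_j$ for all $j$. It is \emph{integral} if it has only integer entries. Let $\GT(\lambda,\mu)$ denote the set of patterns with bounding sequence $\lambda$ and weight~$\mu$.

\subsection{Area}
The \emph{area} between $\lambda$ and a point $x$ of $B(\lambda)$, and the \emph{area} of a pattern $\pK$, are
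\[
\area(\lambda,x):=\sum_{i=1}^{n-1}(\lambda_i-x_i)(x_i-\lambda_{i+1}),
\qquad\qquad
\area(\pK):=\sum_{j=2}^n\area(\kappa^j,\kappa^{j-1}).
\]

\subsection{Majorization}
Let $s_k(x)$ be the largest sum of $k$ entries of $x$, with $s_0(x)=0$. If $x$ is non-increasing, then $s_k(x)=x_1+\cdots+x_k$. For $x$ and $y$ of the same length, $x$ \emph{majorizes} $y$, written $x\maj y$, if $|x|=|y|$ and $s_k(x)\geq s_k(y)$ for all $k$. The relation is transitive, and two non-increasing sequences that majorize each other are equal.

Let $y\in\R^{n-1}$, with $n\geq2$. A choice of $k$ entries of $(y,m)$ either omits or includes the last one, so
\begin{equation}\label{e:append}
s_k(y,m)=\max\{s_k(y),\ s_{k-1}(y)+m\}\qquad(1\leq k\leq n-1).
\end{equation}
Also, for non-increasing $\lambda$,
\begin{equation}\label{e:range}
\lambda\maj(y,m)\quad\Longrightarrow\quad\lambda_1\geq m\geq\lambda_n,
\end{equation}
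because $m\leq s_1(\lambda)=\lambda_1$ and $|\lambda|-m=|y|\leq s_{n-1}(\lambda)=|\lambda|-\lambda_n$.

\section{The pattern of maximal area}\label{s:main}
\noindent
Our goal here is Theorem~\ref{t:main}. We first record a standard link between interlacing and majorization.

\begin{proposition}\label{p:schur}
If $x\in B(\lambda)$ and $m=|\lambda|-|x|$, then $\lambda\maj(x,m)$.
\end{proposition}
\begin{proof}
The two sequences have the same sum. Let $1\leq k\leq n-1$. Since $x_i\leq\lambda_i$, we have $s_k(x)\leq s_k(\lambda)$. Since $x_i\geq\lambda_{i+1}$, we have $s_{k-1}(x)+m=|\lambda|-(x_k+\cdots+x_{n-1})\leq s_k(\lambda)$. Now use~\eqref{e:append}.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{rrv}}]\label{t:main}
Suppose that $\lambda,\mu\in\R^n$, that $\lambda$ is non-increasing, and that $\lambda\maj\mu$. Then exactly one pattern $\pP\colon\lambda^1,\ldots,\lambda^n$ in $\GT(\lambda,\mu)$ satisfies
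\begin{equation}\label{e:dominates}
\lambda^j\maj\kappa^j\qquad\text{for all $1\leq j\leq n$ and all $\pK\colon\kappa^1,\ldots,\kappa^n$ in $\GT(\lambda,\mu)$.}
\end{equation}
Moreover:
\begin{enumerate}[\upshape(A)]
\item If $\lambda$ and $\mu$ have integer entries, then $\pP$ is integral.
\item $\area(\pP)=\frac12(\|\lambda\|^2-\|\mu\|^2)$, and $\area(\pK)<\area(\pP)$ for every other $\pK$ in $\GT(\lambda,\mu)$.
\end{enumerate}
\end{theorem}

\subsection{From one row to the next}
Let $\lambda$ be non-increasing of length $n\geq2$, and let $\lambda_1\geq m\geq\lambda_n$. Define $v\in\R^{n-1}$ by
\[
v_i:=\lambda_i+\lambda_{i+1}-m,
\]
and let $T_m\lambda$ be the unique point of the box $B(\lambda)$ nearest to $v$. Its $i$th entry is the point of $[\lambda_{i+1},\lambda_i]$ nearest to $v_i$. Choose $p$ with $\lambda_p\geq m\geq\lambda_{p+1}$. Then $v_i\geq\lambda_i$ for $i<p$, and $v_i\leq\lambda_{i+1}$ for $i>p$, while $v_p$ lies in $[\lambda_{p+1},\lambda_p]$. Hence
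\begin{equation}\label{e:step}
T_m\lambda=(\lambda_1,\ldots,\lambda_{p-1},\ \lambda_p+\lambda_{p+1}-m,\ \lambda_{p+2},\ldots,\lambda_n),
\qquad\text{and so}\qquad |T_m\lambda|=|\lambda|-m.
\end{equation}

\begin{lemma}\label{l:main}
With $\lambda$ and $m$ as above, write $\lambda':=T_m\lambda$.
\begin{enumerate}[\upshape(a)]
\item If $y\in\R^{n-1}$ and $\lambda\maj(y,m)$, then $\lambda'\maj y$.
\item If $x\in B(\lambda)$ and $|x|=|\lambda|-m$, then $2\area(\lambda,x)\leq\|\lambda\|^2-\|x\|^2-m^2$, with equality if and only if $x=\lambda'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $|\lambda'|=|\lambda|-m=|y|$. By \eqref{e:step} and the hypothesis, $s_k(\lambda')=s_k(\lambda)\geq s_k(y)$ for $k<p$, and $s_k(\lambda')=s_{k+1}(\lambda)-m\geq s_k(y)$ for $k\geq p$.

(b) Completing the square in $x_i$ gives
\[
2(\lambda_i-x_i)(x_i-\lambda_{i+1})+x_i^2+(x_i-v_i)^2=2mx_i+v_i^2-2\lambda_i\lambda_{i+1}.
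\]
Summing over $i$, we see that $2\area(\lambda,x)+\|x\|^2+\|x-v\|^2$ depends on $x$ only through $|x|$. It therefore takes the same value at $x$ and at $\lambda'$. By \eqref{e:step}, only the $p$th term of $\area(\lambda,\lambda')$ can be non-zero, so
\[
2\area(\lambda,\lambda')=2(m-\lambda_{p+1})(\lambda_p-m)=\lambda_p^2+\lambda_{p+1}^2-v_p^2-m^2=\|\lambda\|^2-\|\lambda'\|^2-m^2.
\]
Consequently
\begin{equation}\label{e:defect}
\|\lambda\|^2-\|x\|^2-m^2-2\area(\lambda,x)\ =\ \|x-v\|^2-\|\lambda'-v\|^2.
\end{equation}
As $\lambda'$ is the unique point of $B(\lambda)$ nearest to $v$, the right hand side is positive unless $x=\lambda'$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Define
\begin{equation}\label{e:recursion}
\lambda^n:=\lambda,\qquad\qquad\lambda^{j-1}:=T_{\mu_j}\lambda^j\quad(j=n,\ldots,2).
\end{equation}
This makes sense: if $\lambda^j\maj(\mu_1,\ldots,\mu_j)$, as is the case for $j=n$, then $T_{\mu_j}\lambda^j$ is defined by~\eqref{e:range}, and it majorizes $(\mu_1,\ldots,\mu_{j-1})$ by Lemma~\ref{l:main}(a). In particular $|\lambda^j|=\mu_1+\cdots+\mu_j$ for all $j$, so these rows form a pattern $\pP$ in $\GT(\lambda,\mu)$. Assertion~(A) is clear from~\eqref{e:step}.

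Let $\pK\colon\kappa^1,\ldots,\kappa^n$ be any pattern in $\GT(\lambda,\mu)$. By Proposition~\ref{p:schur},
\begin{equation}\label{e:rows}
\kappa^j\maj(\kappa^{j-1},\mu_j)\qquad(2\leq j\leq n).
\end{equation}
Thus $\lambda^j\maj\kappa^j$ implies $\lambda^j\maj(\kappa^{j-1},\mu_j)$, and so $\lambda^{j-1}\maj\kappa^{j-1}$ by Lemma~\ref{l:main}(a). Since $\lambda^n=\kappa^n$, this proves~\eqref{e:dominates}. Two patterns satisfying \eqref{e:dominates} have rows that majorize each other, and hence coincide.

Finally, by \eqref{e:rows} and \eqref{e:range}, Lemma~\ref{l:main}(b) applies to each row $\kappa^j$, $j\geq2$, with $m=\mu_j$ and $x=\kappa^{j-1}$. As $\kappa^1=(\mu_1)$, we get
\[
2\area(\pK)\ \leq\ \sum_{j=2}^n\bigl(\|\kappa^j\|^2-\|\kappa^{j-1}\|^2-\mu_j^2\bigr)\ =\ \|\lambda\|^2-\|\mu\|^2.
\]
Equality holds if and only if $\kappa^{j-1}=T_{\mu_j}\kappa^j$ for all $j\geq2$, which by \eqref{e:recursion} means that $\pK=\pP$. This proves~(B).\qed

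\subsection{An example}
For $\lambda=(6,4,1,0)$ and $\mu=(2,4,2,3)$, applying $T_3$, $T_2$, and $T_4$ in turn produces
\[
\begin{array}{ccccccc}
&&&2&&&\\
&&6&&0&&\\
&6&&2&&0&\\
6&&4&&1&&0
\end{array}
\]
The three steps contribute $2$, $0$, and $8$ to the area, and the total is $10=\frac12(53-33)$.

\section{Relation to earlier work}\label{s:earlier}
\noindent
We now say which ingredients of \S\ref{s:main} are known, and which parts of the original proof they replace.

\subsection{The construction}
Replacing two neighbouring entries by their sum minus $m$, as in~\eqref{e:step}, is the inductive step in Chan and Li's proof of Horn's theorem~\cite{chanli}; see the account by Carlen-Lieb~\cite{carlenlieb}. For non-increasing $\mu$, the recursion \eqref{e:recursion} is the Top Kill algorithm of \cite[\S3]{fmps}. For semistandard tableaux, Munemasa-Na \cite[Lemma~12 and Theorem~13]{mn} show that it yields the greatest tableau of given shape and weight, in an order that compares two patterns at the first row where they differ, starting from the bounding sequence. Each of these works verifies a form of Lemma~\ref{l:main}(a) by comparing partial sums, with $(y,m)$ the prescribed diagonal or weight. Area plays no part in them.

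\subsection{Majorization}
The two estimates in Proposition~\ref{p:schur} are the usual ones for passing from interlacing to majorization, and appear for instance in the proof of \cite[Proposition~3.1]{rrv}. To obtain \eqref{e:dominates}, the authors of \cite{rrv} compare $\lambda'$ with every sequence of the right sum that weakly interlaces some sequence majorized by $\lambda$ \cite[Lemma~3.7(3)]{rrv}. Our Lemma~\ref{l:main}(a) rests on the same partial sums, but has the single hypothesis $\lambda\maj(y,m)$. The intermediate sequence is then handled by transitivity, and weak interlacing is not needed.

\subsection{Area}
In \cite{rrv}, assertion (B) is reached through the trapezoidal area, a double sum over pairs of positions in a row. That sum is evaluated by induction on the length of the row \cite[Proposition~3.3]{rrv}. Strictness is then deduced from the majorization statement, by locating the first and last positions at which a competing row differs from $\lambda'$ \cite[Lemma~3.7(c)]{rrv}. The identity \eqref{e:defect} replaces both steps, giving the bound and its case of equality at once. We have not found this identity, or the description of $\lambda'$ as a nearest point, in the literature.

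\end{document}
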